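# Muckenhoupt weights at each height and Diening's averaging problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Diening proved in 2005 that the Hardy–Littlewood maximal operator is bounded on a reflexive variable Lebesgue space if and only if the averaging operators over disjoint cubes are uniformly bounded. The corresponding questions for Musielak–Orlicz spaces and for weighted variable Lebesgue spaces were left open. We settle both. For Musielak–Orlicz spaces the criterion fails in every dimension. For weighted variable Lebesgue spaces it holds in every dimension $n\ge2$ and fails for $n=1$. We also give a necessary and sufficient condition valid for all Musielak–Orlicz functions $\varphi$ with $\varphi,\varphi^*\in\Delta_2$. It is Ky's uniform Muckenhoupt condition for $\varphi$ and $\varphi^*$, imposed on each cube only in a window of heights.

## 1. Introduction

### Setting

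Cubes are open and axis-parallel. We write $\langle f\rangle_Q$ for the average of $f$ on $Q$, and $\inf_Q f$ for its essential infimum there. The maximal operator is $Mf(x)=\sup_{Q\ni x}\langle|f|\rangle_Q$.

Let $\varphi:\mathbb R^n\times[0,\infty)\to[0,\infty)$ be measurable in $x$ and convex in $t$, with $\varphi(x,0)=0<\varphi(x,t)$ for $t>0$. Put $\varphi^*(x,\lambda)=\sup_{t\ge0}(\lambda t-\varphi(x,t))$. We call $\varphi$ *admissible* if $\varphi(\cdot,1),\varphi^*(\cdot,1)\in L^1_{\rm loc}$ and, for some $q\in[2,\infty)$,

$$s^{q'}\varphi(x,t)\le\varphi(x,st)\le s^q\varphi(x,t)\qquad(s\ge1).\tag{1}$$

Condition (1) is the usual requirement $\varphi,\varphi^*\in\Delta_2$. If $\varphi$ is admissible, so is $\varphi^*$, with the same $q$. Set

$$\rho(f)=\int\varphi(x,|f|)\,dx,\qquad \|f\|_\varphi=\inf\{s>0:\rho(f/s)\le1\},\qquad \varphi(E,t)=\int_E\varphi(x,t)\,dx.$$

This norm defines $L^\varphi$. The weighted variable Lebesgue space $L^{p(\cdot)}_w$ is the case $\varphi(x,t)=(tw(x))^{p(x)}$. Here we always assume $1<p_-\le p(x)\le p_+<\infty$ and $w^{p},w^{-p'}\in L^1_{\rm loc}$.

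Diening's *class $\mathcal A$* consists of those $\varphi$ for which the operators

$$T_{\mathcal Q}f=\sum_{Q\in\mathcal Q}\langle|f|\rangle_Q\chi_Q$$

are bounded on $L^\varphi$ uniformly over all families $\mathcal Q$ of disjoint cubes. Since $T_{\mathcal Q}f\le Mf$, this condition is necessary for the boundedness of $M$. The problem is whether it is sufficient.

### Previous results

Diening [5] introduced class $\mathcal A$ for Musielak–Orlicz spaces and proved sufficiency for $\varphi=t^{p(x)}$; see also [6, Chapter 5]. Shalukhina extended this theorem to spaces of homogeneous type and shortened its proof [15]. Lerner [11] left the question open for $L^{p(\cdot)}_w$. Nieraeth [14, §1.3] records that question and asks it for all $r$-convex, $s$-concave Banach function spaces, $1<r\le s<\infty$.

The answer is known to be positive for $L^{p(\cdot)}_w$ with log-Hölder $p$ [3, 4]. It is also positive for the double phase functions $t^{p_1}+a(x)t^{p_2}$ with $p_1<p_2$, by Adamadze, Diening, Kopaliani and Ok [1]. Other recent boundedness criteria concern $L^{p(\cdot)}$ [12, 17] and $L^{p(\cdot)}_w$ [16]. Lerner [13] proved that boundedness of $M$ passes from an $s$-concave Banach function space to its associate space.

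For general $\varphi$ there are sufficient conditions, due to Diening [5] and Hästö [8]. Hästö's require $\varphi(x,1)\approx1$, and an extension of that theory covering all weighted spaces is described in [1] as "still out of reach".

### New results

Ky [9] treats $\varphi(\cdot,t)$ as a family of Muckenhoupt weights, one for each height $t$, and uses the weight $\varphi(\cdot,2^k)$ on the $k$-th Calderón–Zygmund level set. His uniform $\mathbb A_\infty$ condition gives

$$\varphi(Q,t)\le K\varphi(E,t)\qquad\text{whenever }E\subset Q,\ |E|\ge|Q|/2,\tag{2}$$

for all $t>0$. This is too strong to be necessary: for $t^{p(x)}$ it forces $p$ to be constant. We therefore restrict the heights.

A *threshold* for $\varphi$ is a measurable $g\ge0$ with $\rho(g)<1$. The *window* of a cube $Q$ is the nonempty interval

$$W_g(Q)=\big(\inf\nolimits_Q g,\ \|\chi_Q\|_\varphi^{-1}\big].$$

We say that $\varphi$ satisfies **(W)** if there are $K\ge1$ and a threshold $g$ such that (2) holds for all $Q$ and all $t\in W_g(Q)$.

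**Theorem A.** *For admissible $\varphi$ the following are equivalent.*

*(a) $M$ is bounded on $L^\varphi$.*

*(b) There are $K\ge1$ and a threshold $g$ such that $\varphi(Q,\langle f\rangle_Q)\le K\int_Q\varphi(x,f)\,dx$ whenever $f\ge0$ and $\langle f\rangle_Q\in W_g(Q)$.*

*(c) Both $\varphi$ and $\varphi^*$ satisfy (W).*

*In (b) it suffices to test the functions $f=\varphi^*(\cdot,\lambda)/\lambda$, $\lambda>0$.*

For $\varphi=v(x)t^p$ with constant $p$, this test is Muckenhoupt's $A_p$ condition.

**Theorem B.** *For every $n\ge1$ there is an admissible $\varphi(x,t)=t^4+a(x)t^2$ of class $\mathcal A$ such that $M$ is unbounded on $L^\varphi(\mathbb R^n)$.*

This space is $2$-convex and $4$-concave, so Nieraeth's question also has a negative answer. In contrast with [1], the coefficient multiplies the smaller power.

**Theorem C.**

*(i) If $n\ge2$, then $M$ is bounded on $L^{p(\cdot)}_w(\mathbb R^n)$ if and only if the operators $T_{\mathcal Q}$ are uniformly bounded on it.*

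*(ii) For $n=1$ this equivalence is false.*

*(iii) For $n=1$ it holds under the additional assumption $w^{p(\cdot)}\in A_\infty$.*

Part (i) assumes no regularity of $p$ and no $A_\infty$ condition. Parts (i) and (iii) contain Diening's theorem.

To our knowledge, Theorems B and C, and Theorem A for general $\varphi$, are new. In view of [12, 16, 17], we claim no priority for the variable exponent cases of Theorem A.

## 2. Preliminaries

We use the standard facts [6, Chapter 2] that $\|f\|_\varphi\le1$ if and only if $\rho(f)\le1$, and that

$$\|f\|_\varphi\le\sup_{\|h\|_{\varphi^*}\le1}\int|fh|\le2\|f\|_\varphi .$$

Since $\int|h|\,T_{\mathcal Q}f=\int|f|\,T_{\mathcal Q}h$, we have $\varphi\in\mathcal A$ if and only if $\varphi^*\in\mathcal A$. By (1), a set of functions is bounded in norm if and only if $\rho$ is bounded on it. The modular of $\varphi^*$ is denoted $\rho^*$.

There are $3^n$ dyadic grids $\mathcal D$ whose maximal operators satisfy $Mf\le6^n\sum_{\mathcal D}M^{\mathcal D}f$ a.e.; see [11, §2.3].

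For $\beta>0$ and a bounded set $E$ of positive measure, let $\tau_\beta(E)$ be the unique $t$ with $\varphi(E,t)=\beta$. Thus $\tau_1(Q)=\|\chi_Q\|_\varphi^{-1}$.

Put $\sigma_\lambda(x)=\varphi^*(x,\lambda)/\lambda$. By (1) for $\varphi^*$, the map $\lambda\mapsto\langle\sigma_\lambda\rangle_Q$ is an increasing bijection of $(0,\infty)$. Since $\sigma_\mu$ increases with $\mu$,

$$\varphi(x,\sigma_\lambda)=\sup_{\mu>0}\mu(\sigma_\lambda-\sigma_\mu)\le\lambda\sigma_\lambda.\tag{3}$$

Finally, we use Ky's summation over heights [9, Lemma 5.4] in the form

$$\sum_{k\in\mathbb Z}\varphi(\{|f|\ge2^k\},2^k)\le2\rho(f).\tag{4}$$

To prove it, sum the convexity inequality $\varphi(x,2^k)\le2^k\varphi(x,|f|)/|f|$ over $2^k\le|f(x)|$ and integrate.

## 3. Proof of Theorem A

### Necessity

Write $M_rf=(M|f|^r)^{1/r}$. The induction in the next proof goes back to Diening (see [11, Lemma 5.2]). Inequality (4) lets us run it on all heights at once.

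**Lemma 1.** *Let $r\in\{1/2,1\}$ and let $M_r$ be bounded on $L^\varphi$. There are $K$ and a threshold $g$ such that*

$$\varphi(Q,t)\le K\int_Q\varphi(x,f)\,dx$$

*whenever $f\ge0$, $t\in W_g(Q)$ and $\langle f^r\rangle_Q^{1/r}\ge t$.*

*Proof.* Choose $B\ge1$ such that $\rho(f)\le2$ implies $\rho(M_rf)\le B$. Call a pair $(Q,k)$, $k\in\mathbb Z$, *bad* if it has a *witness*, meaning a function $f\ge0$ vanishing off $Q$ with

$$\langle f^r\rangle_Q^{1/r}\ge2^k,\qquad 2B\rho(f)<\min\{\varphi(Q,2^k),1\}.$$

Consider finitely many bad pairs $(Q_i,k_i)$ with witnesses $f_i$, such that cubes with equal $k_i$ are disjoint. We claim that $\sum\rho(f_i)\le1$.

By induction on the number of pairs, the sum is at most $2$. Hence $F=\max f_i$ satisfies $\rho(M_rF)\le B$. Since $M_rF\ge2^{k_i}$ on $Q_i$, (4) gives

$$2B\sum_i\rho(f_i)\le\sum_i\varphi(Q_i,2^{k_i})\le2\rho(M_rF)\le2B.$$

This proves the claim.

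Let $G=\sup\{2^k\chi_Q:(Q,k)\text{ bad}\}$, with $G=0$ if there are no bad pairs. By Lindelöf's theorem, countably many pairs suffice in this supremum. Given finitely many of them, Vitali's lemma selects at each height disjoint cubes whose triples cover the others at that height. The corresponding finite maximum is at most $3^{n/r}M_rF$, with $F$ built from the selected pairs. Monotone convergence gives $\rho(G)\le3^{nq/r}B$.

Choose $L\ge1$ so that $g=G/L$ is a threshold. Given $Q,t,f$ as in the statement, choose $k$ with $Lt\le2^k<2Lt$. Then $2^k>\inf_QG$, so $(Q,k)$ is not bad. In particular $2Lf\chi_Q$ is not a witness, and

$$\varphi(Q,t)\le\min\{\varphi(Q,2^k),1\}\le2B(2L)^q\int_Q\varphi(x,f)\,dx.\qquad\square$$

Assume (a). Lemma 1 with $r=1$ gives (b).

The Fefferman–Stein inequality [7] states that $\int(Mu)^2|h|\le C_n\int|u|^2Mh$. Taking $u=|f|^{1/2}$ gives

$$\int (M_{1/2}f)|h|\le C\|f\|_{\varphi^*}\|h\|_\varphi.$$

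So $M_{1/2}$ is bounded on $L^{\varphi^*}$. It is bounded on $L^\varphi$ because $M_{1/2}\le M$. Applying Lemma 1 to $\varphi$ and to $\varphi^*$, with $r=1/2$ and $f=4t\chi_E$, gives (c).

### Sufficiency

The following proposition completes the proof of Theorem A. Its constants and thresholds may depend on the grid.

**Proposition 2.** *If (c), or the tested form of (b), holds for the cubes of a dyadic grid $\mathcal D$, then $M^{\mathcal D}$ is bounded on $L^\varphi$.*

*Proof.* **Step 1: a common consequence of (b) and (c).** We show that there are $K_1\ge1$ and thresholds $g$ for $\varphi$ and $h$ for $\varphi^*$ such that, for $Q\in\mathcal D$,

$$t\in W_g(Q),\quad\lambda>\inf\nolimits_Qh,\quad t\le\langle\sigma_\lambda\rangle_Q\quad\Longrightarrow\quad\varphi(Q,t)\le K_1t\lambda|Q|.\tag{5}$$

Under (b), take $h=0$ and choose $\mu\le\lambda$ with $\langle\sigma_\mu\rangle_Q=t$. Testing on $\sigma_\mu$ and using (3) gives $\varphi(Q,t)\le K\mu t|Q|$.

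Under (c), let $g,h$ be the two thresholds and $K$ a common constant. Since $\varphi(Q,t)\le1$, we may assume $t\lambda|Q|<1$. Put $\mu=\min\{\lambda,\|\chi_Q\|_{\varphi^*}^{-1}\}$. This lies in the window of $Q$ for $\varphi^*$. We still have $t\le\langle\sigma_\mu\rangle_Q$, because $\mu<\lambda$ implies $t\mu|Q|<1=\varphi^*(Q,\mu)$.

The set $F=\{x\in Q:2K\sigma_\mu(x)<\langle\sigma_\mu\rangle_Q\}$ satisfies $\varphi^*(F,\mu)\le\varphi^*(Q,\mu)/(2K)$. So $|F|<|Q|/2$, by (W) for $\varphi^*$. On $Q\setminus F$ we have $t\le2K\sigma_\mu$. Convexity, (1) and (3) then give

$$\frac{\varphi(x,t)}t\le\frac{\varphi(x,2K\sigma_\mu)}{2K\sigma_\mu}\le(2K)^{q-1}\mu .$$

Applying (W) for $\varphi$ to $E=Q\setminus F$ proves (5).

**Step 2: a maximal function for the dual heights.** Let $f\ge0$ be bounded and compactly supported, with $\rho(f)\le1$. Define $\lambda_Q$ by $\langle\sigma_{\lambda_Q}\rangle_Q=\langle f\rangle_Q$, with $\lambda_Q=0$ if $\langle f\rangle_Q=0$. Put

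$$\Lambda=\sup_{Q\in\mathcal D}\lambda_Q\chi_Q.$$

Such parameters appear in [10, 1]. Here $\Lambda$ plays the role of the weighted maximal function in Christ and Fefferman's proof of Muckenhoupt's theorem [2].

Let $G_\lambda=\{2f>\sigma_\lambda\}$. If $\lambda_Q>\lambda$, then

$$\int_Q\sigma_\lambda\le\int_Qf\le\frac12\int_Q\sigma_\lambda+\int_{Q\cap G_\lambda}f.$$

Sum over the maximal cubes of a finite family of such $Q$, and pass to the limit. This gives

$$\varphi^*(\{\Lambda>\lambda\},\lambda)\le\int_{G_\lambda}2\lambda f.$$

On $G_\lambda$, Young's inequality gives $4\lambda f\le\varphi(x,4f)+\lambda\sigma_\lambda\le\varphi(x,4f)+2\lambda f$. So $2\lambda f\le\varphi(x,4f)$ there. Summing a geometric series at each point, we get

$$\rho^*(\Lambda)\le2^q\sum_k\varphi^*(\{\Lambda>2^k\},2^k)\le2^{q+1}\rho(4f)\le2^{3q+1}.$$

Thus $H=\Lambda+h$ satisfies $\rho^*(H)\le B$, for some $B\ge1$ depending only on $q$.

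**Step 3: summation.** Let $b=2^{n+1}$ and $\Omega_k=\{M^{\mathcal D}f>b^k\}$. Let $\mathcal Q_k$ consist of the maximal cubes of $\mathcal D$ with $\langle f\rangle_Q>b^k$. For $Q\in\mathcal Q_k$ put $E_Q=Q\setminus\Omega_{k+1}$. These sets are pairwise disjoint, and $|E_Q|\ge|Q|/2$ because $\langle f\rangle_Q\le2^nb^k$. By (1),

$$\rho(M^{\mathcal D}f)\le b^q\sum_k\sum_{Q\in\mathcal Q_k}\varphi(Q,b^k).$$

By (4), the terms with $b^k\le\inf_Qg$ sum to at most $2$.

Consider a remaining term. Put $t=b^k$ and $\lambda=\inf_QH\ge\lambda_Q+\inf_Qh$. Then $\lambda>\inf_Qh$ and $t\le\langle\sigma_\lambda\rangle_Q$. Hence $t\lambda|Q|\le\varphi^*(Q,\lambda)\le B$.

Apply (5) to $t'=\min\{t,\tau_1(Q)\}\in W_g(Q)$. If $t'<t$, it gives $1\le K_1t'\lambda|Q|\le K_1Bt'/t$. So $t\le K_1Bt'$ in every case. By (1), (5) and Young's inequality,

$$\varphi(Q,t)\le Ct\lambda|Q|\le2C\int_{E_Q}tH\le\frac12\varphi(Q,t)+\int_{E_Q}\varphi^*(x,4CH)\,dx.$$

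Absorb the first term on the right and sum over the disjoint sets $E_Q$. This bounds $\rho(M^{\mathcal D}f)$ independently of $f$. Monotone convergence removes the assumptions that $f$ is bounded and compactly supported. $\square$

## 4. The counterexamples

### Proof of Theorem B

Write $x=(x_1,x')$ and set

$$m(x')=\prod_{i=2}^n(1+|x_i|)^{-3/4},\qquad a(x)=|x_1|^{-1/2}m(x')\chi_{\{x_1>0\}}.$$

Then $m\in L^2(\mathbb R^{n-1})$. For $n=1$, interpret $\mathbb R^0$ as a point of mass one, with $m=1$. The function $\varphi=t^4+a(x)t^2$ is admissible, and

$$\|f\|_\varphi\approx\|f\|_4+\|f\|_{L^2(a)}.$$

*The averaging operators are uniformly bounded.* Jensen's inequality gives $\|T_{\mathcal Q}f\|_4\le\|f\|_4$. It remains to estimate $\sum_{Q\in\mathcal Q}\langle|f|\rangle_Q^2\int_Qa$.

Cubes contained in $\{x_1<0\}$ contribute nothing. The weight $|x_1|^{-1/2}m(x')$ is a product of one-dimensional $A_2$ weights in separate variables. So a cube contained in $\{x_1>0\}$ contributes at most

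$$\langle a\rangle_Q\langle a^{-1}\rangle_Q\int_Q|f|^2a\le C\int_Q|f|^2a.$$

The other cubes have the form $Q=I\times Q'$ with $0\in I$. Their sections $Q'$ are pairwise disjoint, since $\{0\}\times Q'\subset Q$. If $Q$ has side $\ell$, Hölder's inequality gives

$$\int_Qa\le2\ell^{n/2}\|m\|_{L^2(Q')},\qquad\langle|f|\rangle_Q^2\le\ell^{-n/2}\|f\|_{L^4(Q)}^2.$$

By Cauchy–Schwarz these cubes contribute at most $2\|m\|_2\|f\|_4^2$ in total. Hence $\varphi\in\mathcal A$.

*The maximal operator is unbounded.* For large $N$, let $f_N=|x_1|^{-1/4}$ on $(-1,-e^{-N})\times(0,1)^{n-1}$, and $f_N=0$ elsewhere. Then $\|f_N\|_\varphi=N^{1/4}$.

A point $x\in(2e^{-N},1/4)\times(0,1)^{n-1}$ lies in a cube $(-x_1,2x_1)\times Q'$ with $Q'\subset(0,1)^{n-1}$. On a sixth of this cube, $f_N\ge x_1^{-1/4}$. So $Mf_N(x)\ge x_1^{-1/4}/6$, and

$$\|Mf_N\|_{L^2(a)}^2\ge c\int_{2e^{-N}}^{1/4}\frac{dx_1}{x_1}\ge c'N.$$

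Thus $\|Mf_N\|_\varphi/\|f_N\|_\varphi\to\infty$. $\square$

### Proof of Theorem C(ii)

Let $p=4$, $w=1$ on $(-\infty,0]$, and let $p=2$, $w=x^{-1/4}$ on $(0,\infty)$. The norm is equivalent to

$$\|f\|_{L^4(\mathbb R_-)}+\|f\|_{L^2(\mathbb R_+,\,x^{-1/2}dx)}.$$

Intervals contained in a half-line are handled as above. At most one interval $I$ of a disjoint family contains $0$. For it, $\|\chi_I\|\le C|I|^{1/4}$, and Hölder's inequality on each half-line gives $\int_I|f|\le C|I|^{3/4}\|f\|$. So the $T_{\mathcal Q}$ are uniformly bounded. The same functions $f_N$ show that $M$ is unbounded. $\square$

## 5. Proof of Theorem C(i) and (iii)

Let $\varphi(x,t)=v(x)t^{p(x)}$ be admissible, with $\sup_{\mathcal Q}\|T_{\mathcal Q}\|\le A$ and $A\ge1$. Then $\varphi^*$ has the same form, with exponent $p'$, and is also of class $\mathcal A$. By Proposition 2, part (i) follows if we show that every such $\varphi$ satisfies (W) on every dyadic grid when $n\ge2$.

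The plan is as follows. At modular size $\beta$, the obstruction to (2) is confined to $O(1/\beta)$ points. The form of $\varphi$ improves $\beta$ to $\beta^{1+\epsilon}$. For $n\ge2$ an isolated cluster of these points can be bypassed, which leaves few enough exceptional cubes to fit under a threshold.

Unless stated otherwise, constants depend only on $n,q,A$. They never depend on $\beta$.

### 5.1. A finite exceptional set

Let $\beta\in\{1,\frac12,\frac14,\dots\}$. Call a cube $P$ *$\beta$-regular* if

$$\rho(f)\le\beta\quad\Longrightarrow\quad\rho(T_{\mathcal Q}f/A)\le\beta$$

for every disjoint family $\mathcal Q$ of cubes contained in $P$. Every cube is $1$-regular.

**Lemma 3.** *There is a set $Z_\beta$ of at most $2^n/\beta$ points such that every cube whose closure misses $Z_\beta$ is $\beta$-regular.*

*Proof.* Put $N=1/\beta$. Suppose $P_1,\dots,P_N$ are disjoint and not $\beta$-regular. Choose $f_i,\mathcal Q_i$ violating the definition, with $f_i$ vanishing off $P_i$. For $f=\sum f_i$ and $\mathcal Q=\bigcup\mathcal Q_i$ we get $\rho(f)\le1<\rho(T_{\mathcal Q}f/A)$, a contradiction.

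Now we use a standard piercing argument. From a finite family of non-regular cubes, select a smallest cube, discard all cubes meeting it, and repeat. The selected cubes are disjoint, so there are fewer than $N$. Each discarded cube meets a selected cube that is no larger, so its closure contains a vertex of that cube. Hence $2^nN$ points suffice for any finite family.

For each non-regular $P$, consider the tuples in the compact space $(\mathbb R^n\cup\{\infty\})^{2^nN}$ having an entry in $\overline P$. These sets are closed and have the finite intersection property. The finite entries of a tuple in their intersection form $Z_\beta$. $\square$

### 5.2. Estimates on regular cubes

The next lemma uses Diening's decay argument [5, Lemma 5.5].

**Lemma 4.** *There are $\delta,\nu\in(0,1)$ with the following properties. If $P$ is $\beta$-regular, $E\subset P$ and $\theta=|E|/|P|>0$, then*

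$$\theta/A\le\tau_\beta(P)/\tau_\beta(E)\le C\theta^\delta,\tag{6}$$

$$c\theta^q\beta\le\varphi(E,\tau_\beta(P))\le C\theta^\delta\beta.\tag{7}$$

*Moreover, $u_\beta=|P|\,\varphi(\cdot,\tau_\beta(P))/\beta$ satisfies*

$$\langle u_\beta^{1+\nu}\rangle_P+\langle u_\beta^{-\nu}\rangle_P\le C.\tag{8}$$

*Proof.* Regularity, applied to $f=\tau_\beta(E)\chi_E$ and $\mathcal Q=\{P\}$, gives the lower bound in (6).

For the upper bound, let $b=2^{n+1}$ and let $J$ be the largest integer with $b^{-J}\ge\theta$. Since $\tau_\beta(P)\le\tau_\beta(E)$, we may assume $J\ge2$. For $1\le j\le J$, let $\Omega_j$ be the union of the dyadic subcubes $R$ of $P$ with $|E\cap R|>b^{-j}|R|$. Up to null sets,

$$E\subset\Omega_1\subset\dots\subset\Omega_J\subset P.$$

Put $s_j=\tau_\beta(\Omega_j)$. For $j<J$, each maximal cube $R$ of $\Omega_{j+1}$ is a proper subcube of $P$. Therefore

$$|\Omega_j\cap R|\le b^j|E\cap R|\le 2^nb^{-1}|R|=|R|/2.$$

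Let $D=\Omega_{j+1}\setminus\Omega_j$. Regularity, applied to these cubes and to $\tau_\beta(D)\chi_D$, gives $\tau_\beta(D)\le2As_{j+1}$. Hence $\varphi(D,s_{j+1})\ge(2A)^{-q}\beta$, and

$$\varphi(\Omega_j,s_{j+1})\le\kappa\beta,\qquad\kappa=1-(2A)^{-q}.$$

By (1), $s_{j+1}\le\kappa^{1/q}s_j$. Thus $\tau_\beta(P)\le\kappa^{(J-1)/q}\tau_\beta(E)$. This proves (6), with $\delta$ defined by $b^{-\delta}=\kappa^{1/q}$.

For $s=\tau_\beta(P)/\tau_\beta(E)\le1$ we have $s^q\beta\le\varphi(E,\tau_\beta(P))\le s\beta$. This gives (7). Applying (7) to the level sets of $u_\beta$ in $P$ gives, for $y>0$,

$$|\{u_\beta>y\}|\le Cy^{-1/(1-\delta)}|P|,\qquad|\{u_\beta<y\}|\le Cy^{1/(q-1)}|P|.$$

These bounds imply (8) for small $\nu$. $\square$

Fix $\epsilon>0$ so small that

$$\frac{1+\epsilon}{1+\nu}+\frac\epsilon\nu\le1,\qquad\frac{\epsilon(1+\epsilon)}\nu+\epsilon^2\le1.\tag{9}$$

Call $P$ *$\gamma$-flat* if, for some $\tau>0$, the function $U=|P|\,\varphi(\cdot,\tau)/\gamma$ satisfies

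$$\langle U\rangle_P+\langle U^{-\epsilon}\rangle_P\le C_*.$$

Here $C_*\ge1$ is a sufficiently large fixed constant.

**Lemma 5.** *(i) Every $\beta$-regular cube is $\beta^{1+\epsilon}$-flat.*

*(ii) For each $\alpha\in(0,1]$ there is $c_\alpha>0$ with the following property. If $P$ is $\gamma$-flat, $\varphi(P,t)\ge\alpha\gamma$, $E\subset P$ and $|E|\ge\alpha|P|$, then $\varphi(E,t)\ge c_\alpha\gamma$.*

*Proof.* (i) Take $\tau=\tau_\beta(P)^{1+\epsilon}\tau_1(P)^{-\epsilon}$ and $\gamma=\beta^{1+\epsilon}$. Because $\varphi=v(x)t^{p(x)}$, we have the identity

$$U=u_\beta^{1+\epsilon}u_1^{-\epsilon}.$$

Estimate (8) holds for both $u_\beta$ and $u_1$. Hölder's inequality and (9) therefore bound $\langle U\rangle_P$ and $\langle U^{-\epsilon}\rangle_P$.

(ii) Since $\varphi(P,\tau)\le C_*\gamma$, convexity gives $t\ge\alpha\tau/C_*$. Hölder's inequality gives

$$\alpha^{1+\epsilon}\le\langle U\chi_E\rangle_P^{\epsilon}\,\langle U^{-\epsilon}\rangle_P.$$

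Hence $\varphi(E,t)\ge(\alpha/C_*)^q\alpha^{1+1/\epsilon}C_*^{-1/\epsilon}\gamma$. $\square$

A related extrapolation appears in [11, Lemma 5.3]. It starts from the height $t=1$ and so needs $v\in A_\infty$. Using the two heights $\tau_1(P)$ and $\tau_\beta(P)$ avoids that assumption.

### 5.3. Bypassing a cluster

Distances are now measured in the maximum norm. Put $\gamma=\beta^{1+\epsilon}$ and $\eta=c_0\gamma^{1/(n\delta)}$, where $c_0\le1/4$ is a small constant chosen below. Call a cube $Q$ of side $\ell$ *$\beta$-crowded* if there are $z\in Z_\beta\cap\overline Q$ and $z'\in Z_\beta$ with

$$\eta\ell\le|z-z'|\le3\ell.$$

**Lemma 6.** *Let $n\ge2$. If $Q$ is not $\beta$-crowded, then*

$$\gamma\le\varphi(Q,t)\le1,\quad E\subset Q,\quad|E|\ge|Q|/2\quad\Longrightarrow\quad\varphi(E,t)\ge c\gamma.\tag{10}$$

*Proof.* If $\overline Q$ misses $Z_\beta$, apply Lemmas 3 and 5. Otherwise choose coordinates so that $0\in Z_\beta\cap\overline Q$. Put $r=\eta\ell$ and $R=[-r,r]^n$. No point of $Z_\beta$ satisfies $r\le|x|\le3\ell$. So the $2n$ cubes

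$$P_{i,\pm}=\{x:\ r<\pm x_i<r+2\ell,\ \ |x_k|<\ell\text{ for }k\ne i\}$$

are $\beta$-regular, hence $\gamma$-flat. They cover $Q\setminus R$. Any two with different indices $i$ overlap in at least $1/8$ of their volume.

Since $t\le\tau_1(Q)$ and $Q$ is $1$-regular, (7) gives

$$\varphi(Q\cap R,t)\le C(2\eta)^{n\delta}\le\gamma/2,$$

once $c_0$ is small enough. So one of the $2n$ cubes, say $P$, has $\varphi(P,t)\ge\gamma/(4n)$. Also $|R|\le|Q|/4$, so one of them, say $P'$, has $|E\cap P'|\ge|Q|/(8n)$.

If $P$ and $P'$ have different indices, they overlap as above. Otherwise, because $n\ge2$, both overlap a third cube with a different index. Applying Lemma 5(ii) to at most two successive overlaps gives $\varphi(P',t)\ge c\gamma$. One more application, to $E\cap P'\subset P'$, proves (10). $\square$

**Lemma 7.** *For $j\ge1$, a dyadic grid contains at most $Cj2^j$ cubes that are $2^{-j}$-crowded.*

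*Proof.* Let $\beta=2^{-j}$. Order $Z_\beta$ as $z_1,z_2,\dots$, choosing each $z_k$ as far as possible from $\{z_1,\dots,z_{k-1}\}$. Let $d_k$ be this distance, with $d_1=\infty$. The sequence $d_k$ is nonincreasing.

Let $Q$ be crowded, with side $\ell$ and points $z,z'$. Every point of $Z_\beta$ is at distance less than $\eta\ell/2$ from the initial segment $\{z_k:d_k\ge\eta\ell/2\}$. So $z$ and $z'$ are within that distance of two distinct points of the segment. Let $z_k$ be the later of these two. Then $k\ge2$, and

$$\eta\ell/2\le d_k\le4\ell,\qquad\operatorname{dist}(z_k,Q)\le4\ell.$$

For fixed $k$, these conditions allow $O(\log(1/\eta))$ dyadic side lengths and $O(1)$ cubes of each length. Finally, $\log(1/\eta)\le Cj$ and $\#Z_\beta\le2^{n+j}$. $\square$

### 5.4. The threshold: proof of (i)

Fix a grid $\mathcal D$ and put $\gamma_j=2^{-j(1+\epsilon)}$. Lemmas 6 and 7 prove the following statement.

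> **(∗)** For each $j\ge1$ there is a family $\mathcal C_j\subset\mathcal D$ of at most $Cj2^j$ cubes such that (10) holds with $\gamma=\gamma_j$ for all $Q\in\mathcal D\setminus\mathcal C_j$.

We deduce (W) from (∗). This deduction works in every dimension. Define

$$g=\sup_{j\ge j_0}\ \sup_{Q\in\mathcal C_j}\tau_{\gamma_{j-1}}(Q)\chi_Q.$$

For a sufficiently large fixed $j_0$,

$$\rho(g)\le C\sum_{j\ge j_0}j2^j\gamma_{j-1}\le C'\sum_{j\ge j_0}j2^{-\epsilon j}<1.$$

So $g$ is a threshold.

Let $Q\in\mathcal D$, $t\in W_g(Q)$, and $E\subset Q$ with $|E|\ge|Q|/2$. Choose $j\ge1$ with $\gamma_j<\varphi(Q,t)\le\gamma_{j-1}$.

If $j\ge j_0$, then $Q\notin\mathcal C_j$, since otherwise $t\le\tau_{\gamma_{j-1}}(Q)\le\inf_Qg$. So (∗) gives $\varphi(E,t)\ge c\gamma_j\ge c'\varphi(Q,t)$.

If $j<j_0$, then $\varphi(Q,t)\ge\gamma_{j_0}$. Every cube is $1$-flat, so Lemma 5(ii) gives $\varphi(E,t)\ge c\ge c\,\varphi(Q,t)$.

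Thus $\varphi$ satisfies (W) on $\mathcal D$, and the same argument applies to $\varphi^*$. By Proposition 2, each $M^{\mathcal D}$ is bounded, hence so is $M$. The converse follows from $T_{\mathcal Q}f\le Mf$. $\square$

### 5.5. Proof of (iii)

Let $n=1$ and $v=w^p\in A_\infty$. Constants may now also depend on the $A_\infty$ constants of $v$. Let $\psi$ be either $\varphi$ or $\varphi^*$, with exponent $\pi(\cdot)$. Then $|\pi(x)-\pi(y)|\le C|p(x)-p(y)|$. It suffices to prove (∗) for $\psi$. A superscript $\psi$ marks objects defined using $\psi$.

For an interval $Q$, put $L_Q=|\log\tau_1(Q)|$ and $u_*=v/\langle v\rangle_Q$. With $u_1$ as in Lemma 4 for $P=Q$,

$$\tau_1(Q)^{p(x)-p(y)}=\frac{u_1(x)\,u_*(y)}{u_1(y)\,u_*(x)}.$$

Small positive and negative powers of $u_1$ and $u_*$ have bounded averages on $Q$, by (8) and $v\in A_\infty$. By Cauchy–Schwarz, there is $\mu>0$ such that $e^{\mu L_Q|\pi(x)-\pi(y)|}$ has bounded average on $Q\times Q$. Hence some value $\pi_0=\pi(y)>1$ satisfies

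$$\big\langle e^{\mu L_Q|\pi-\pi_0|}\big\rangle_Q\le C.$$

For $0<\gamma<1$, take $\tau=\gamma^{1/\pi_0}\tau_1^\psi(Q)$. Then

$$|Q|\,\psi(\cdot,\tau)/\gamma=u_1^\psi\,\gamma^{(\pi-\pi_0)/\pi_0}.$$

Suppose $L_Q\ge C_0\log(1/\gamma)$. Then the last factor and its reciprocal, raised to the power $\mu C_0$, have bounded averages on $Q$. For a large fixed $C_0$, Hölder's inequality and (8) show that $Q$ is $\gamma$-flat for $\psi$, after enlarging $C_*$.

Let $\mathcal C_j$ consist of the intervals of $\mathcal D$ whose closure meets $Z^\psi_{2^{-j}}$ and for which $L_Q<C_0\log(1/\gamma_j)$. Every other interval of $\mathcal D$ is $\gamma_j$-flat for $\psi$, so it satisfies (10) by Lemma 5(ii).

The dyadic intervals whose closures contain a given point lie in at most two chains under inclusion. If $Q\subset Q'$ both belong to $\mathcal C_j$, then (6) gives

$$e^{-Cj}\le\tau_1(Q')/\tau_1(Q)\le C(|Q|/|Q'|)^\delta.$$

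So each chain contains $O(j)$ members of $\mathcal C_j$, and $\#\mathcal C_j\le Cj2^j$. This proves (∗) for $\psi$. The argument of §5.4 completes the proof. $\square$
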